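\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title[Absence of Boundary Blow-Up]{Absence of Boundary Blow-Up for Semilinear Heat Equations with a Degenerate Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Non-negative solutions to the Dirichlet problem for
$$
x^q\,\partial_t u=\partial_x^2u+u^p,\quad 0<x<1,
$$
with arbitrary Lipschitz initial values are shown to stay bounded near the boundary when $p>q+1$. This range is optimal and the result establishes Floater's conjecture. It extends to general weights and nonlinearities, to all radial solutions in any dimension and, in general domains, to almost every member of suitable one-parameter families of solutions.
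\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Given $q>0$ and $p>1$, we study the location of the singularities of non-negative solutions to
\begin{equation}\label{F}
\begin{aligned}
x^q\,\partial_t u&=\partial_x^2u+u^p, && (t,x)\in(0,T)\times(0,1),\\
u(t,0)=u(t,1)&=0, && t\in(0,T),\\
u(0,x)&=u_0(x), && x\in(0,1).
\end{aligned}
\end{equation}
Here $T$ is the maximal existence time. When $T$ is finite, $x_0$ is called a \emph{blow-up point} if $u$ is unbounded in every neighborhood of $(T,x_0)$.

The problem goes back to Ockendon's model $x\,\partial_tu=\partial_x^2u+e^u$ for thermal runaway in the channel flow of a fluid with temperature-dependent viscosity \cite{Ock1979}; see also \cite{Lac1984}. In that model $t$ is the distance along the channel and the factor in front of $\partial_tu$ is the velocity of the fluid, which vanishes at the wall. The wall cools the fluid, but the fluid next to it has the most time to heat up, and the question is which of the two effects prevails.

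For $q=0$, cooling prevails: the blow-up points form a compact subset of $(0,1)$ by a result of Friedman and McLeod \cite{FrMc1985}. Floater \cite{Flo1991} discovered that this is no longer true when $1<p\le q+1$. In that range, blow-up takes place at $x=0$ for initial values such that $u_0(x)/x$ is non-increasing; see \cite{BGC1998} for a quasilinear counterpart. His analysis and the computations in \cite{StFl1990} point to $p=q+1$ as the dividing line, and we refer to the absence of boundary blow-up for $p>q+1$ as \emph{Floater's conjecture}. Chan and Liu \cite{ChLi1998} confirmed it under additional conditions on $u_0$. To the best of our knowledge, the case of arbitrary initial values has remained open. The reflection argument of \cite{FrMc1985} is of no help, since reflecting the weight $x^q$ creates a multiple of $\partial_tu$ which has the wrong sign precisely where the solution grows.

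Our first result settles the conjecture. For a bounded domain $\Omega$, we denote by $\cX(\Omega)$ the set of non-negative Lipschitz continuous functions on $\overline\Omega$ which vanish on $\partial\Omega$.

\begin{thm}\label{T1}
Let $q>0$ and $p>1$. There is $u_0\in\cX((0,1))$ for which $x=0$ is a blow-up point of the solution to~\eqref{F} if and only if $p\le q+1$.

More precisely, if $p>q+1$ and $u_0\in\cX((0,1))$ is such that $T<\infty$, then the blow-up points form a compact subset of $(0,1)$ and there is $C>0$ such that
\begin{equation*}
C^{-1}(T-t)^{-1/(p-1)}\le\|u(t)\|_\infty\le C\,(T-t)^{-1/(p-1)}
\end{equation*}
for $t$ close to $T$.
\end{thm}

The existence of boundary blow-up for $p\le q+1$ is Floater's result, and our contribution is the case $p>q+1$. Its proof makes no use of scaling and applies to the problem
\begin{equation}\label{P}
\begin{aligned}
\rho(x)\,\partial_t u&=\Delta u+f(u) &&\text{ in }(0,T)\times\Omega,\\
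u&=0 &&\text{ on }(0,T)\times\partial\Omega,\\
u(0)&=u_0 &&\text{ in }\Omega,
\end{aligned}
\end{equation}
in a bounded smooth domain $\Omega\subset\R^n$, $n\ge1$. We assume throughout that there are $q>0$, $r>q+1$, $c_\rho>0$, and $s_0\ge1$ such that
\begin{subequations}\label{H}
\begin{equation}\label{Hr}
\begin{split}
&\rho\text{ is bounded and locally H\"older continuous in }\Omega,\\
&\rho(x)\ge c_\rho\,\mathrm{dist}(x,\partial\Omega)^q,\quad x\in\Omega,
\end{split}
\end{equation}
and
\begin{equation}\label{Hf}
\begin{split}
&f\in C^1([0,\infty))\cap C^2((0,\infty))\text{ is positive on }(0,\infty),\\
&f^{1/r}\text{ is convex and unbounded on }[s_0,\infty).
\end{split}
\end{equation}
\end{subequations}
Condition~\eqref{Hf} holds for $f(s)=s^p$ with $p>q+1$, and for $f(s)=e^s$ whatever the value of $q$. For $u_0\in\cX(\Omega)$, problem~\eqref{P} has a unique maximal non-negative solution
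$$
u\in C([0,T)\times\overline\Omega)\cap C^{1,2}((0,T)\times\Omega),
$$
and $\|u(t)\|_\infty\to\infty$ as $t\to T$ if $T<\infty$; see Lemma~\ref{LA1}. Setting
$$
\Psi(s):=\int_s^\infty\frac{\rd\sigma}{f(\sigma)},\quad s>0,
$$
we are interested in the following two properties of a solution with $T<\infty$:
\begin{itemize}
\item[(B)] there are $\delta>0$ and $C>0$ such that $u(t,x)\le C\,\mathrm{dist}(x,\partial\Omega)$ whenever $t\in[0,T)$ and $\mathrm{dist}(x,\partial\Omega)\le\delta$;
\item[(R)] there is $C>0$ such that $C^{-1}(T-t)\le\Psi(\|u(t)\|_\infty)\le C(T-t)$ for $t$ close to $T$.
\end{itemize}
Property~(B) excludes blow-up points on $\partial\Omega$, while (R) says that the blow-up rate is that of the ordinary differential equation $Y'=f(Y)$.

\begin{thm}\label{T2}
Assume~\eqref{H} and let $u_0\in\cX(\Omega)$ be such that $T<\infty$.
\begin{itemize}
\item[(a)] If $n=1$, then \textup{(B)} and \textup{(R)} hold.
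\item[(b)] If $n\ge2$, $\Omega$ is an annulus, and $\rho$ and $u_0$ are radial, then \textup{(B)} and \textup{(R)} hold.
\item[(c)] If $n\ge2$, $\Omega$ is a ball, and $\rho$ and $u_0$ are radial, then \textup{(B)} holds.
\end{itemize}
\end{thm}

\begin{rem}\label{R1}
Theorem~\ref{T2} covers Ockendon's equation, as well as the Poiseuille profiles $\rho(x)=x(1-x)$ of a channel and $\rho(x)=1-|x|^2$ of a circular pipe. Neither monotonicity nor differentiability of $\rho$ is needed, and there is no upper restriction on the growth of $f$ in any dimension.
\end{rem}

In the absence of symmetry, the same conclusions are valid for solutions which increase in time, and for almost all solutions in the following sense.

\begin{thm}\label{T3}
Assume~\eqref{H} and let $u_0\in\cX(\Omega)$.
\begin{itemize}
\item[(a)] If $T<\infty$ and $\partial_tu\ge0$ in $(0,T)\times\Omega$, then \textup{(B)} and \textup{(R)} hold.
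\item[(b)] Let $\varphi\in\cX(\Omega)$ be positive in $\Omega$. Assume that $u_0,\varphi\in C^2(\Omega)$ and that
\begin{equation}\label{comp}
\Delta u_0\ge-C_0\,\rho\varphi,\qquad\Delta\varphi\ge-C_0\,\rho\varphi\quad\text{ in }\Omega
\end{equation}
for some $C_0>0$. Then, for almost every $\lambda>0$, the solution to~\eqref{P} with initial value $u_0+\lambda\varphi$ either is global or satisfies \textup{(B)} and \textup{(R)}.
\end{itemize}
\end{thm}

\begin{rem}\label{R2}
Condition~\eqref{comp} only restricts the behavior near $\partial\Omega$. It is satisfied by every non-negative $u_0\in C_c^2(\Omega)$ when $\varphi$ is harmonic near $\partial\Omega$. We do not know whether exceptional values of $\lambda$ occur in Theorem~\ref{T3}~(b), so that the case of arbitrary non-radial initial values in dimension $n\ge2$ is left open.
\end{rem}

The proofs rest on the observation that, if $h$ is positive and superharmonic and $0<\gamma\le r-1$, then $f(u)h^{-\gamma}$ is a subsolution to the linearized equation wherever $u$ is large. We take $h$ comparable to the distance to the boundary, and $r>q+1$ allows us to choose $\gamma>q$. This leads to the bound
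\begin{equation*}
\Psi(u(t,x))\ge\ve\,h(x)^{-\gamma}(T-t)
\end{equation*}
at points where $u$ is large. Near $\partial\Omega$, the right-hand side is much larger than the value $(T-t)/\rho(x)$ associated with the equation $\rho\,\partial_tu=f(u)$, however small $\ve$ may be. An explicit supersolution then shows that $u$ is bounded there. To start this argument, we only need a solution to the linearized equation which is positive on a superlevel set of $u$. In Theorem~\ref{T2} we show that $\partial_tu$ has this property for every initial value, and in Theorem~\ref{T3}~(b) we use a combination of $\partial_tu$ and $\partial_\lambda u$.

Several ingredients have well-known predecessors. The comparison of $\partial_tu$ with $f(u)$ is due to Friedman and McLeod \cite{FrMc1985}. Versions with a spatial weight or a cut-off were developed by Guo and Souplet \cite{GuSo2015,GuSo2018} for the related question of whether singularities can form at zeros of a coefficient multiplying the source term, and Lemma~\ref{L6} is of this kind. That blow-up cannot be much weaker than for the ordinary differential equation is the nondegeneracy principle of Giga and Kohn \cite{GiKo1989}; Proposition~\ref{P2} is a form of it at a degenerate boundary. Lemma~\ref{L5} adapts the method of Galaktionov and Posashkov \cite{GaPo1991}, which derives the monotonicity of large solutions from their intersections with steady states. Finally, the use of the almost everywhere differentiability of a monotone function of a parameter is familiar from Struwe's work \cite{Str1988}, and generic blow-up rates along ordered families of radial solutions with $\rho\equiv1$ were obtained, by other means, by Matano and Merle \cite{MaMe2011}.

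Section~\ref{S2} contains a maximum principle and a convexity inequality. The weighted estimate and the supersolution are the subject of Section~\ref{S3}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}. The two appendices deal with well-posedness and with Floater's range $p\le q+1$.

\section{Preliminaries}\label{S2}

Let $h$ be the solution to
\begin{equation*}
-\Delta h=1\ \text{ in }\Omega,\qquad h=0\ \text{ on }\partial\Omega.
\end{equation*}
By Hopf's lemma, $h$ is comparable to $\mathrm{dist}(\cdot,\partial\Omega)$ and $|\nabla h|$ has a positive lower bound near $\partial\Omega$. We fix once and for all
\begin{equation*}
\gamma\in(q,r-1)
\end{equation*}
and write
\begin{equation*}
\cP w:=\rho\,\partial_tw-\Delta w,\qquad\cL w:=\cP w-f'(u)w,
\end{equation*}
where $u$ is the solution under consideration. The operator $\cP$ is uniformly parabolic on compact subsets of $\Omega$, where Schauder estimates and the strong maximum principle are thus available \cite{LSU1968,Lie1996}. In particular, taking difference quotients in time shows that $\partial_tu$ is of class $C^{1,2}$ and solves $\cL\,\partial_tu=0$ in the set $\{t>0,\ u>0\}$.

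We start with the consequences of~\eqref{Hf}.

\begin{lem}\label{L1}
After enlarging $s_0$, there is $c_1\in(0,1]$ such that, for $s\ge s_0$,
\begin{equation}\label{f1}
f(s)\ge\max\{1,c_1s^r\},\qquad f'(s)\ge c_1f(s)^{1-1/r},\qquad f'(s)\Psi(s)\le A:=\frac{r}{r-1}.
\end{equation}
Moreover,
\begin{equation}\label{f2}
\liminf_{s\to\infty}\frac{sf'(s)}{f(s)}\ge r.
\end{equation}
\end{lem}

\begin{proof}
As $F:=f^{1/r}$ is positive, convex, and unbounded, we may assume that $F(s_0)\ge1$ and $F'(s_0)>0$. The first two bounds follow from $F'\ge F'(s_0)$ and $f'=rF'F^{r-1}$. Convexity also gives
$$
\Psi(s)\le\int_0^\infty\frac{\rd\sigma}{(F(s)+F'(s)\sigma)^r}=\frac{F(s)^{1-r}}{(r-1)F'(s)}=\frac{A}{f'(s)},
$$
as well as $sF'(s)\ge F(s)-F(s_0)$, which implies~\eqref{f2}.
\end{proof}

Since $1/\rho$ may be unbounded, zero order terms cannot be removed by an exponential factor in time. The following function is used instead.

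\begin{lem}\label{L2}
For each $K>0$ there are $\tau_K>0$ and a smooth function $\beta_K:[0,\tau_K]\times\overline\Omega\to[0,1]$ such that $\partial_t\beta_K\ge0$ and $\cP\beta_K\ge K$.
\end{lem}

\begin{proof}
Set $k:=2eK$ and choose $\mu>0$ such that $\mu\rho\ge K$ on $\{kh\ge1\}$. The function $\beta_K(t,x):=\frac12(1-e^{-kh(x)})+\mu t$ satisfies
$$
\cP\beta_K=\mu\rho+\frac12e^{-kh}\big(k+k^2|\nabla h|^2\big)\ge K,
$$
and we take $\tau_K:=1/(2\mu)$.
\end{proof}

\begin{lem}\label{L3}
Let $\cO$ be a relatively open subset of $(t_1,t_2]\times\Omega$ and let $c:\cO\to\R$ be bounded. If $w\in C(\overline\cO)\cap C^{1,2}(\cO)$ satisfies $\cP w\ge cw$ in $\cO$ and $w\ge0$ on $\overline\cO\setminus\cO$, then $w\ge0$ in $\cO$.
\end{lem}

\begin{proof}
Fix $K>2\sup|c|$. Proceeding in finitely many time steps, we may assume that $t_2-t_1\le\tau_K$. Set $\zeta(t,x):=1+\beta_K(t-t_1,x)$ and suppose that $w/\zeta$ has a negative minimum $-\kappa$ on $\overline\cO$. It is attained at a point of $\cO$, where the non-negative function $w+\kappa\zeta$ vanishes. At this point,
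$$
0\ge\cP(w+\kappa\zeta)\ge\kappa(K-c\zeta)>0,
$$
which is absurd.
\end{proof}

As $f$ is locally Lipschitz continuous, Lemma~\ref{L3} contains the comparison principle for bounded non-negative sub- and supersolutions to~\eqref{P}. When we use it on a time interval $[t_1,T)$, it is understood to be applied on $[t_1,t_2]$ for each $t_2<T$.

The last lemma of this section provides subsolutions to the linearized equation.

\begin{lem}\label{L4}
Let $\sigma>1$, let $H=H(x)$ be positive and of class $C^2$, and let $v=v(t,x)$ be positive and of class $C^{1,2}$. Then
\begin{equation}\label{c1}
\cP\big(v^\sigma H^{1-\sigma}\big)\le H^{1-\sigma}\left[\sigma v^{\sigma-1}\cP v+(\sigma-1)v^\sigma\frac{\Delta H}{H}\right].
\end{equation}
If $g\in C^2([s_0,\infty))$ is positive and $g^{1/\sigma}$ is convex, then
\begin{equation}\label{c2}
\cL\big(g(u)H^{1-\sigma}\big)\le H^{1-\sigma}\left[(g'f-f'g)(u)+(\sigma-1)g(u)\frac{\Delta H}{H}\right]\quad\text{ in }\{u>s_0\}.
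\end{equation}
\end{lem}

\begin{proof}
With $\xi:=v/H$, a direct computation gives
$$
\cP(H\xi^\sigma)=\sigma\xi^{\sigma-1}\cP v+(\sigma-1)\xi^\sigma\Delta H-\sigma(\sigma-1)H\xi^{\sigma-2}|\nabla\xi|^2,
$$
whence~\eqref{c1}. For $v=g^{1/\sigma}(u)$, convexity entails $\cP v\le(g^{1/\sigma})'(u)f(u)$, and~\eqref{c2} follows.
\end{proof}

\section{A Weighted Estimate and its Consequences}\label{S3}

We first compare a solution $y$ to the linearized equation with $f(u)h^{-\gamma}$. The sign of $y$ is only known on a superlevel set $\{u\ge M\}$, and $y$ is allowed to vanish on the level set $\{u=M\}$. This level set might approach $\partial\Omega$, where the weight is singular. A quantitative lower bound therefore has to be produced on a higher level set before $f(u)h^{-\gamma}$ can be used.

\begin{prop}\label{P1}
For each $M\ge s_0$ there are $\tau>0$ and $c_2>0$, depending only on $M$, $f$, $\gamma$, $\rho$, and $\Omega$, with the following property. Let $u$ solve~\eqref{P} on $[0,t_*)$, let $t_0\in(0,t_*)$ satisfy $t_*-t_0\le\tau$, and let $D\subset\Omega$ be open. Set
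$$
\cS:=\big\{(t,x)\in[t_0,t_*)\times\overline D\ \big|\ u(t,x)\ge M\big\}.
$$
Assume that $y$ is a classical solution to $\cL y=0$ in a neighborhood of $\cS$, that $y\ge0$ on $\cS$, and that, for some $\eta>0$,
\begin{equation}\label{y0}
y\ge\eta f(u)h^{-\gamma}\quad\text{ at all }(t,x)\in\cS\text{ with }t=t_0\text{ or }x\in\partial D.
\end{equation}
Then
\begin{equation}\label{y1}
y\ge c_2\,\eta f(u)h^{-\gamma}\quad\text{ on }\cS\cap\{u\ge M+2\}.
\end{equation}
\end{prop}

\begin{proof}
Since $u$ vanishes on $\partial\Omega$, the set $\cS\cap\{t\le t_2\}$ is a compact subset of $(0,t_*)\times\Omega$ for $t_2<t_*$, and $h^{-\gamma}$ is continuous on it. By~\eqref{f2} and $1+\gamma<r$, there is $K>0$ such that
\begin{equation}\label{K}
(1+\gamma)\big(f(s)-K\big)\le f'(s)(s-M-1),\quad s\ge M.
\end{equation}
We set $\tau:=\tau_K$, with $\tau_K$ from Lemma~\ref{L2}.

\medskip

\noindent\textbf{(i)} Define
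$$
v(t,x):=u(t,x)-M-\beta_K(t-t_0,x).
$$
Then $u-M-1\le v\le u-M$ and $\cP v\le f(u)-K$. In the set $\{v>0\}$ we have $u>M$ and thus $f'(u)>0$. We infer from~\eqref{c1} with $\sigma=1+\gamma$ and $H=h$, and from~\eqref{K}, that
$$
\cL\big(v^{1+\gamma}h^{-\gamma}\big)\le v^\gamma h^{-\gamma}\Big[(1+\gamma)\big(f(u)-K\big)-f'(u)v\Big]\le0\quad\text{ in }\{v>0\}.
$$
Hence $w:=y-c_1\eta\,v^{1+\gamma}h^{-\gamma}$ satisfies $\cL w\ge0$ in $\{v>0\}\cap((t_0,t_*)\times D)$. At boundary points of this set where $v=0$, we have $w=y\ge0$. At boundary points with $t=t_0$ or $x\in\partial D$, the inequality $w\ge0$ follows from~\eqref{y0} and $f(u)\ge c_1u^r\ge c_1v^{1+\gamma}$. By Lemma~\ref{L3}, $w\ge0$ in this set. As $v\ge1$ when $u=M+2$, we obtain
\begin{equation}\label{y2}
y\ge c_1\eta\,h^{-\gamma}\quad\text{ on }\{u=M+2\}\cap\big((t_0,t_*)\times D\big).
\end{equation}

\medskip

\noindent\textbf{(ii)} The function $f^{1/(1+\gamma)}=(f^{1/r})^{r/(1+\gamma)}$ is convex on $[s_0,\infty)$. Therefore~\eqref{c2}, with $g=f$, $\sigma=1+\gamma$, and $H=h$, gives
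$$
\cL\big(f(u)h^{-\gamma}\big)\le0\quad\text{ in }\{u>M+2\}.
$$
Put $c_2:=c_1/f(M+2)\le1$. By~\eqref{y0} and~\eqref{y2}, the inequality in~\eqref{y1} holds on the parabolic boundary of $\{u>M+2\}\cap((t_0,t_*)\times D)$. A second application of Lemma~\ref{L3} gives~\eqref{y1}.
\end{proof}

Integrating~\eqref{y1} will provide a lower bound for $\Psi(u)$. We next show that such a bound rules out blow-up at the boundary. This is the only place where the inequality $\gamma>q$ is used.

\begin{prop}\label{P2}
Let $u$ solve~\eqref{P} with $u_0\in\cX(\Omega)$ and $T<\infty$. Let $D\subset\Omega$ contain all points of $\Omega$ which are sufficiently close to $\partial\Omega$. Assume that there are $\ve>0$, $M'\ge s_0$, and $t_0<T$ such that
\begin{equation}\label{W}
\Psi(u(t,x))\ge\ve\,h(x)^{-\gamma}(T-t)\quad\text{ for all }(t,x)\in[t_0,T)\times D\text{ with }u(t,x)\ge M'.
\end{equation}
Then \textup{(B)} holds. If $D=\Omega$, then \textup{(R)} holds as well.
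\end{prop}

\begin{proof}
\textbf{(i)} Let $c_0>0$ be such that $|\nabla h|^2\ge c_0$ near $\partial\Omega$. With $B:=2+2/c_0$ and with $A$ from~\eqref{f1}, we set
$$
\phi(s):=(1-s^2)^2(1+Bs^2),\qquad\Theta(s):=\phi''(s)-A\,\frac{\phi'(s)^2}{\phi(s)}.
$$
Since $\sqrt\phi$ is smooth on $[0,1]$, the function $\Theta$ is bounded on $[0,1)$. Moreover $c_0\Theta(0)=4$, so that there is $s_1\in(0,1)$ with $c_0\Theta\ge2$ on $[0,s_1]$.

For small $\delta>0$, we define $\Lambda$ and $t_\delta$ by
$$
\Lambda:=\frac\ve2\,\delta^{-\gamma},\qquad\Lambda(T-t_\delta)=\delta^2\max_{[0,1]}\phi,
$$
and we put
$$
Z(t,x):=\Lambda(T-t)+\delta^2\phi\left(\frac{h(x)}\delta\right),\quad t\in[t_\delta,T),\quad h(x)\le\delta.
$$
If $\delta$ is small enough, then $t_\delta>t_0$, $\{0<h\le\delta\}\subset D$, and $0<Z\le\Psi(M')$. The function $\bar u:=\Psi^{-1}(Z)$ is then well-defined and satisfies $\bar u\ge M'$.

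\medskip

\noindent\textbf{(ii)} We claim that $\bar u$ is a supersolution for small $\delta$. Since $f'(\bar u)\le A/Z$ by~\eqref{f1}, and since $Z\ge\delta^2\phi(s)$ with $s:=h/\delta\in(0,1)$, we have
\begin{align*}
\frac{\cP\bar u}{f(\bar u)}&=-\rho\,\partial_tZ+\Delta Z-f'(\bar u)|\nabla Z|^2\\
&\ge\Lambda\rho+\Theta(s)|\nabla h|^2-\delta\phi'(s).
\end{align*}
For $s\le s_1$, the right-hand side is at least $2-\delta\max|\phi'|$. For $s\ge s_1$, the last two terms are bounded independently of $\delta$, whereas~\eqref{Hr} gives $\Lambda\rho\ge c\,\ve s_1^q\,\delta^{q-\gamma}$, which tends to infinity as $\delta\to0$. We may thus fix $\delta$ such that $\cP\bar u\ge f(\bar u)$ in $(t_\delta,T)\times\{0<h<\delta\}$.

\medskip

\noindent\textbf{(iii)} Consider a point on the parabolic boundary of this cylinder. If $u<M'$ there, then $u\le\bar u$. Otherwise $t=t_\delta$ or $h=\delta$, and in both cases~\eqref{W} yields
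$$
\Psi(u)\ge2\Lambda(T-t)\ge Z,
$$
so that again $u\le\bar u$. By comparison, $u\le\bar u$ in the whole cylinder. As $\phi$ is positive on $[0,1/2]$, there is $C_1\ge s_0$ such that
\begin{equation}\label{bd}
u\le C_1\quad\text{ in }[0,T)\times\{h\le\delta/2\}.
\end{equation}
For large $C$, we have $\cP(Ch)=C\ge f(u)$ in this set and $Ch\ge u$ on its parabolic boundary. Hence $u\le Ch$ there, which is~(B).

\medskip

\noindent\textbf{(iv)} Assume finally that $D=\Omega$, and let $t\ge t_0$ be so close to $T$ that $\|u(t)\|_\infty\ge\max\{M',C_1\}$. The first inequality in~(R) follows from~\eqref{W} and the boundedness of $h$. For the second one, let $\rho_0>0$ be a lower bound for $\rho$ on $\{h\ge\delta/2\}$ and let $Y$ solve $\rho_0Y'=f(Y)$ with $Y(t)=\|u(t)\|_\infty$. By~\eqref{bd} and comparison in $\{h>\delta/2\}$, we have $u\le Y$ as long as both functions exist. Thus $Y$ blows up no later than $u$, that is, $\rho_0\Psi(\|u(t)\|_\infty)\le T-t$.
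\end{proof}

For $y=\partial_tu$, the two propositions combine into the following criterion.

\begin{cor}\label{C1}
Let $u$ solve~\eqref{P} with $u_0\in\cX(\Omega)$ and $T<\infty$. Let $D\subset\Omega$ be an open set containing all points of $\Omega$ which are sufficiently close to $\partial\Omega$. Assume that there are $M\ge s_0$, $t_1\in(0,T)$, and $\eta_1>0$ such that
\begin{align}
\partial_tu&>0&&\text{ on }\{u\ge M\}\cap\big([t_1,T)\times\overline D\big),\label{m1}\\
\partial_tu&\ge\eta_1f(u)&&\text{ on }\{u\ge M\}\cap\big([t_1,T)\times(\partial D\cap\Omega)\big).\label{m2}
\end{align}
Then \textup{(B)} holds. If $D=\Omega$, in which case~\eqref{m2} is void, then \textup{(R)} holds as well.
\end{cor}

\begin{proof}
Fix $t_0\in[t_1,T)$ with $T-t_0\le\tau$, where $\tau$ is given by Proposition~\ref{P1}. The sets $\{u(t_0)\ge M\}\cap\overline D$ and $\partial D\cap\Omega$ are compact in $\Omega$. Hence $y=\partial_tu$ satisfies~\eqref{y0} for some $\eta>0$, and~\eqref{y1} reads
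$$
-\partial_t\Psi(u)\ge c_2\eta\,h^{-\gamma}\quad\text{ on }\{u\ge M+2\}\cap\big([t_0,T)\times D\big).
$$
By~\eqref{m1}, if $(t,x)$ belongs to this set, then so does the segment $[t,T)\times\{x\}$. Integration along it gives~\eqref{W} with $M'=M+2$ and $\ve=c_2\eta$, and Proposition~\ref{P2} applies.
\end{proof}

Strict positivity in~\eqref{m1} comes at no cost.

\begin{lem}\label{L7}
Let $\omega\subset\Omega$ be open and $M_0\ge\|u_0\|_\infty$. If $\partial_tu\ge0$ in $\cO:=\{u>M_0\}\cap((0,T)\times\omega)$, then $\partial_tu>0$ in $\cO$.
\end{lem}

\begin{proof}
Suppose that $\partial_tu(t_2,x)=0$ with $(t_2,x)\in\cO$, and let $t_1\ge0$ be minimal such that $(t_1,t_2]\times\{x\}\subset\cO$. By the strong maximum principle, $\partial_tu$ vanishes on this segment. Then $u(t_1,x)=u(t_2,x)>M_0$. This contradicts the minimality of $t_1$ if $t_1>0$, and the choice of $M_0$ if $t_1=0$.
\end{proof}

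\section{One-Dimensional and Radial Solutions}\label{S4}

In this section, the assumptions are those of Theorem~\ref{T2}. We regard $u$ as a function of one space variable $x$ in an interval $I$, this variable being the radius when $n\ge2$. The equation becomes
$$
\rho\,\partial_tu=\partial_x^2u+b(x)\,\partial_xu+f(u),
$$
with $b=0$ if $n=1$ and $b(x)=(n-1)/x$ if $n\ge2$. In cases~(a) and~(b) we set $I':=I$. In case~(c) we may assume after rescaling that $I=(0,1)$, and we set $I':=(1/2,1)$.

\begin{lem}\label{L5}
There is $M_0\ge s_0$ such that $\partial_tu>0$ at all points of $(0,T)\times I'$ where $u>M_0$.
\end{lem}

\begin{proof}
Fix $\ell>0$ and $b_0\ge0$ such that $|b|\le b_0$ on the $\ell$-neighborhood of $I'$. The first Dirichlet eigenvalues of $-\partial_x^2-b\,\partial_x$ on the subintervals of length $\ell/2$ of this neighborhood have a common upper bound $\mu_0$. By~\eqref{f1}, there is $N>\max\{s_0,\|u_0\|_\infty\}$ such that $f(s)>\mu_0s$ for $s\ge N$. We then choose $M_0>N$ so large that
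\begin{equation}\label{M0}
e^{-2b_0\ell}\int_0^{M_0}f(s)\,\rd s-\int_0^Nf(s)\,\rd s>\frac{L_0^2}{2},\qquad L_0:=\max\Big\{\|u_0'\|_\infty,\frac{2N}{\ell}\Big\}.
\end{equation}
Let $(t_0,x_0)\in(0,T)\times I'$ satisfy $u(t_0,x_0)>M_0$. Owing to Lemma~\ref{L7}, it suffices to show that $\partial_tu(t_0,x_0)\ge0$.

\medskip

\noindent\textbf{(i)} Let $U$ be the steady state which is tangent to $u(t_0)$ at $x_0$, that is,
$$
U''+bU'+f(U)=0,\qquad U(x_0)=u(t_0,x_0),\qquad U'(x_0)=\partial_xu(t_0,x_0).
$$
Let $(x_-,x_+)\ni x_0$ be the largest subinterval of $(x_0-\ell,x_0+\ell)$ on which $U$ exists and is positive. The energy $E:=\frac12(U')^2+\int_0^Uf(s)\,\rd s$ satisfies $|E'|\le2b_0E$. Consequently, $U$ extends to a function in $C^1([x_-,x_+])$ and $E\ge e^{-2b_0\ell}E(x_0)$. By~\eqref{M0},
\begin{equation}\label{steep}
|U'|>L_0\quad\text{ wherever }U\le N.
\end{equation}
Since $x^{n-1}U'$ is decreasing, the set $\{U>N\}$ is an interval containing $x_0$, and $U$ increases to the left of it and decreases to the right of it. The length of this interval is at most $\ell/2$. Otherwise, testing the equation for $U$ with the positive first eigenfunction $\chi$ of a subinterval of length $\ell/2$ would give
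$$
\int f(U)\chi\,x^{n-1}\,\rd x\le\mu_0\int U\chi\,x^{n-1}\,\rd x,
$$
contrary to the choice of $N$. By~\eqref{steep}, each of the remaining parts of $(x_-,x_+)$ has length less than $\ell/2$. It follows that $|x_\pm-x_0|<\ell$, and hence $U(x_\pm)=0$.

\medskip

\noindent\textbf{(ii)} Set $J:=[x_-,x_+]\cap\overline I$ and $w:=u-U$. For $t_1\in(0,T)$, let $Q:=[0,t_1]\times J$ and let $\Sigma$ be the parabolic boundary of $Q$. We claim that $\Sigma\cap\{w<0\}$ is connected.

Indeed, $w(0,\cdot)$ is negative on $J\cap\{U\ge N\}$. By~\eqref{steep}, it is decreasing to the left and increasing to the right of this interval, so that $\{w(0,\cdot)<0\}$ is an interval. Next, let $e$ be an endpoint of $J$. Either $U(e)=0$, and then $w(\cdot,e)\ge0$ on $[0,t_1]$. Or $U(e)>0$, in which case $e$ corresponds to a part of $\partial\Omega$ and $w(\cdot,e)=-U(e)<0$ on $[0,t_1]$. The claim follows.

Now $\cP w=cw$ in $Q\setminus\Sigma$ with a bounded function $c$. By Lemma~\ref{L3}, every connected component of $Q\cap\{w<0\}$ and of $Q\cap\{w>0\}$ meets $\Sigma$. In particular, $Q\cap\{w<0\}$ is connected. All these components are relatively open in $Q$ and therefore path connected.

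\medskip

\noindent\textbf{(iii)} Suppose that $\partial_tu(t_0,x_0)<0$. As $w=\partial_xw=0$ at $(t_0,x_0)$, the equation gives $\partial_x^2w=\rho\,\partial_tw<0$ at this point. We can thus find $x_1<x_0<x_2$ in the interior of $J$ and $t_1\in(0,t_0)$ such that
$$
w(t_1,x_1)<0,\qquad w(t_1,x_0)>0,\qquad w(t_1,x_2)<0.
$$
By~(ii), there is a path in $Q\cap\{w<0\}$ from $(t_1,x_1)$ to $(t_1,x_2)$, and a path in $Q\cap\{w>0\}$ from $(t_1,x_0)$ to $\Sigma$. The endpoints of these two paths alternate on the boundary of the rectangle $Q$, so the paths intersect. This contradiction proves the lemma.
\end{proof}

In a ball, Lemma~\ref{L5} says nothing about the center, and we have to verify~\eqref{m2} on an interior sphere.

\begin{lem}\label{L6}
In case \textup{(c)}, there are $R\in(1/2,1)$, $M>M_0$, $t_1\in(0,T)$, and $\eta_1>0$ such that $\partial_tu(t,R)\ge\eta_1f(u(t,R))$ for all $t\in[t_1,T)$ with $u(t,R)\ge M$.
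\end{lem}

\begin{proof}
If $u(\cdot,R)$ is bounded on $[0,T)$ for some $R\in J:=[5/8,7/8]$, then the assertion is void for large $M$. Otherwise, the relatively open sets $\{x\in J\,|\,u(t,x)>M_0\}$, $0<t<T$, cover $J$. They increase with $t$ by Lemma~\ref{L5}. By compactness, there is $t_1\in(0,T)$ such that
$$
u>M_0\quad\text{ and }\quad\partial_tu>0\quad\text{ on }Q:=[t_1,T)\times J.
$$
Let $\psi$ be the first Dirichlet eigenfunction of $-\Delta$ in the shell corresponding to $J$, normalized by $\psi\ge0$ and $\max\psi=1$. In $Q$ we have $\cP\,\partial_tu\ge0$, while $\cP(e^{-\mu t}\psi)\le0$ for large $\mu$. Hence there is $c_3>0$ such that
\begin{equation}\label{lb}
\partial_tu\ge c_3\psi\quad\text{ in }Q.
\end{equation}

Fix $\theta\in(1/r,1)$ and set
$$
\sigma:=r\theta>1,\qquad\nu:=\theta-\frac1r,\qquad k:=1+\frac2\nu,\qquad g:=f+f^\theta,\qquad G:=\psi^kg(u).
$$
On $[s_0,\infty)$, the function $g^{1/\sigma}$ is the $\ell^\sigma$-norm of the pair of positive convex functions $(f^{1/\sigma},f^{1/r})$, and is therefore convex. Moreover, by~\eqref{f1},
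$$
g\le2f,\qquad g'f-f'g=-(1-\theta)f'f^\theta\le-c_1(1-\theta)f^{1+\nu}.
$$
We apply~\eqref{c2} with $H=\psi^{-k/(\sigma-1)}$, for which $\Delta H/H\le C\psi^{-2}$, and find $C_2>0$ such that
$$
\cL G\le c_1(1-\theta)\,\psi^{k-2}f(u)\big[C_2-\psi^2f(u)^\nu\big]\quad\text{ in }Q\cap\{\psi>0\}.
$$
Thus $\cL G\le0$ in $\cO:=\{(t,x)\in Q\,|\,t>t_1,\ \psi^2f(u)^\nu>C_2\}$. At points of $Q$ where $\psi^2f(u)^\nu\le C_2$, the choice of $k$ gives $G\le2C_2^{1/\nu}\psi$. At time $t_1$, too, $G$ is bounded by a multiple of $\psi$. By~\eqref{lb}, there is $\eta>0$ such that $\partial_tu\ge\eta G$ in $Q\setminus\cO$, and Lemma~\ref{L3} extends this inequality to $\cO$. The assertion follows with $R=3/4$, $M=M_0+1$, and $\eta_1=\eta\,\psi(3/4)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In cases~(a) and~(b), Lemma~\ref{L5} allows us to apply Corollary~\ref{C1} with $D=\Omega$ and $M=M_0+1$. In case~(c), we apply it with $D=\{R<|x|<1\}$, where $R$, $M$, $t_1$, and $\eta_1$ are those of Lemma~\ref{L6}.
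\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $p>q+1$, the functions $\rho(x)=x^q$ and $f(s)=s^p$ satisfy~\eqref{H} with $r=p$, and $\Psi(s)=s^{1-p}/(p-1)$. The claims then follow from Theorem~\ref{T2}~(a). For $p\le q+1$, see \cite{Flo1991} or Proposition~\ref{PB}.
\end{proof}

\section{General Domains}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T3}~\textup{(a)}]
By Lemma~\ref{L7}, $\partial_tu>0$ wherever $u>\|u_0\|_\infty$. Hence Corollary~\ref{C1} applies with $D=\Omega$.
\end{proof}

For part~(b), we denote by $u^\lambda$ the solution with initial value $u_0+\lambda\varphi$ and by $T(\lambda)$ its maximal existence time. By comparison, $u^\lambda$ is non-decreasing and $T(\lambda)$ is non-increasing with respect to $\lambda$. The next result shows that (B) and (R) can only fail when $T$ drops faster than linearly.

\begin{prop}\label{P3}
Under the assumptions of Theorem~\ref{T3}~\textup{(b)}, let $\lambda_0>0$ be such that $T_0:=T(\lambda_0)<\infty$. Assume that there are $L>0$ and $\lambda_1>\lambda_0$ with
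\begin{equation}\label{Lip}
T(\lambda)\ge t_*(\lambda):=T_0-L(\lambda-\lambda_0),\quad\lambda\in[\lambda_0,\lambda_1].
\end{equation}
Then $u^{\lambda_0}$ satisfies \textup{(B)} and \textup{(R)}.
\end{prop}

\begin{proof}
Let $\tau$ be given by Proposition~\ref{P1} for $M=s_0$, and fix $t_0\in(0,T_0)$ with $T_0-t_0\le\tau$. We decrease $\lambda_1$ so that $t_*(\lambda_1)>t_0$ and so that~\eqref{Lip} holds slightly beyond $\lambda_1$. By Lemma~\ref{LA2}, the derivative $z^\lambda:=\partial_\lambda u^\lambda$ exists for $\lambda\in[\lambda_0,\lambda_1]$ and $t<t_*(\lambda)$. It is continuous in $(\lambda,t,x)$, is positive for $x\in\Omega$, and solves the equation linearized at $u^\lambda$.

\medskip

\noindent\textbf{(i)} Set $K_0:=C_0(1+\lambda_1)$ and let $\lambda\in[\lambda_0,\lambda_1]$. By~\eqref{comp},
$$
\cP\big(u_0+(\lambda-K_0t)\varphi\big)\le\big(-K_0+C_0+C_0\lambda_1\big)\rho\varphi=0,\quad0\le t\le\lambda/K_0.
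$$
Since $\cP u^\lambda\ge0$, we obtain $u^\lambda(s)\ge u_0+(\lambda-K_0s)\varphi$ for small $s>0$, and then $u^\lambda(t+s)\ge u^{\lambda-K_0s}(t)$ by comparison. Letting $s\to0$ gives $\partial_tu^\lambda+K_0z^\lambda\ge0$. With $K_1:=K_0+1$, the function
$$
y^\lambda:=\partial_tu^\lambda+K_1z^\lambda\ge z^\lambda
$$
is therefore a positive solution to the linearized equation in $(0,t_*(\lambda))\times\Omega$.

\medskip

\noindent\textbf{(ii)} The sets $\{u^\lambda(t_0)\ge s_0\}$, $\lambda\in[\lambda_0,\lambda_1]$, are contained in the compact subset $\{u^{\lambda_1}(t_0)\ge s_0\}$ of $\Omega$. By continuity, $y^\lambda$ satisfies~\eqref{y0} for $D=\Omega$ with a constant $\eta>0$ which does not depend on $\lambda$. Proposition~\ref{P1} provides $\ve>0$ such that
\begin{equation}\label{yl}
y^\lambda\ge\ve f(u^\lambda)h^{-\gamma}\quad\text{ whenever }\lambda\in[\lambda_0,\lambda_1],\ t\in[t_0,t_*(\lambda)),\text{ and }u^\lambda\ge s_0+2.
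\end{equation}

\medskip

\noindent\textbf{(iii)} Let $t\in[t_0,T_0)$ satisfy $K_1(T_0-t)\le\lambda_1-\lambda_0$, and let $x\in\Omega$ be such that $u^{\lambda_0}(t,x)\ge s_0+2$. For
$$
0\le s<s_*:=\frac{T_0-t}{1+K_1L}
$$
we have $t+s<t_*(\lambda_0+K_1s)$, and we set $W(s):=u^{\lambda_0+K_1s}(t+s,x)$. Then $W'(s)=y^{\lambda_0+K_1s}(t+s,x)>0$. Thus $W\ge s_0+2$ on $[0,s_*)$, and~\eqref{yl} gives $W'\ge\ve h(x)^{-\gamma}f(W)$. Integrating over $[0,s_*)$, we end up with
$$
\Psi\big(u^{\lambda_0}(t,x)\big)\ge\frac{\ve}{1+K_1L}\,h(x)^{-\gamma}(T_0-t).
$$
This is~\eqref{W} with $D=\Omega$, and Proposition~\ref{P2} yields (B) and (R).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}~\textup{(b)}]
The set $\{\lambda>0\,|\,T(\lambda)<\infty\}$ is empty or a half-line. On it, the monotone function $T$ is differentiable almost everywhere, and~\eqref{Lip} holds at each point of differentiability.
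\end{proof}

\appendix

\section{Well-Posedness}\label{SA}

We collect here the standard facts on~\eqref{P} which were used above.

\begin{lem}\label{LA1}
Assume~\eqref{H} and let $u_0\in C(\overline\Omega)$ satisfy $0\le u_0\le Ch$ for some $C>0$, as is the case for $u_0\in\cX(\Omega)$. Then~\eqref{P} has a unique maximal non-negative solution $u\in C([0,T)\times\overline\Omega)\cap C^{1,2}((0,T)\times\Omega)$. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T$.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{L3}. Let $\chi_j\in C_c^\infty(\Omega)$ take values in $[0,1]$ and be equal to $1$ on $\{h\ge1/j\}$. With the weight $\rho_j:=\chi_j\rho+(1-\chi_j)\sup\rho\ge\rho$, problem~\eqref{P} is uniformly parabolic and has a non-negative classical solution $u_j$. Let $M\ge\|u_0\|_\infty$ and $K:=\max_{[0,M+1]}f$. Since $\partial_t\beta_K\ge0$, the function $M+\beta_K$ is a supersolution for every $j$. Hence $u_j$ exists on $[0,\tau_K]$ and satisfies $u_j\le M+1$ there. A further comparison gives $u_j\le\max\{C,K\}h$.

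By interior estimates, which include a modulus of continuity up to $t=0$ on compact subsets of $\Omega$ \cite{LSU1968,Lie1996}, a subsequence converges to a solution $u$ on $[0,\tau_K]$. It obeys $u\le\max\{C,K\}h$ and is thus continuous up to $\partial\Omega$. The construction can be restarted at any later time. As $\tau_K$ depends on the initial value only through $M$, the last assertion follows.
\end{proof}

\begin{lem}\label{LA2}
In the setting of Section~\ref{S5}, let $\lambda_2>0$ and $t_2<T(\lambda_2)$. Then $\lambda\mapsto u^\lambda$ is of class $C^1$ from $(0,\lambda_2)$ to $C([0,t_2]\times\overline\Omega)$. Its derivative $z^\lambda$ is a positive classical solution to $\cP z^\lambda=f'(u^\lambda)z^\lambda$ in $(0,t_2]\times\Omega$ with $z^\lambda(0)=\varphi$.
\end{lem}

\begin{proof}
Let $c$ be bounded. If $|\cP w-cw|\le\ve$ in $(0,t_2]\times\Omega$ and $|w|\le\ve$ on the parabolic boundary, then
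\begin{equation}\label{lin}
|w|\le C\ve\quad\text{ in }[0,t_2]\times\overline\Omega,
\end{equation}
where $C$ depends on $c$ only through $\sup|c|$. This follows by comparing $\pm w$ with multiples of $1+\beta_K$, where $K=1+2\sup|c|$, on successive time intervals of length $\tau_K$.

The functions $u^\lambda$, $0<\lambda<\lambda_2$, are uniformly bounded on $[0,t_2]\times\overline\Omega$, and they are positive in $\Omega$ by the strong maximum principle. For $\lambda\ne\lambda'$, the quotient $z_{\lambda,\lambda'}:=(u^{\lambda'}-u^\lambda)/(\lambda'-\lambda)\ge0$ has initial value $\varphi$, vanishes on $\partial\Omega$, and solves
$$
\cP z_{\lambda,\lambda'}=c_{\lambda,\lambda'}\,z_{\lambda,\lambda'},\qquad c_{\lambda,\lambda'}:=\int_0^1f'\big((1-s)u^\lambda+su^{\lambda'}\big)\,\rd s.
$$
By~\eqref{lin}, these quotients are uniformly bounded. Hence $c_{\lambda,\lambda'}$ is uniformly continuous in $(\lambda,\lambda')$ with respect to the supremum norm. Applying~\eqref{lin} to the difference of two quotients, we see that the same is true of $z_{\lambda,\lambda'}$, which proves the $C^1$-dependence. Interior Schauder estimates give the equation for $z^\lambda$, and the strong maximum principle gives its positivity.
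\end{proof}

\section{Boundary Blow-Up for \texorpdfstring{$p\le q+1$}{p at most q+1}}\label{SB}

The following result is due to Floater \cite{Flo1991}. We include a proof so that both implications of Theorem~\ref{T1} can be checked here.

\begin{prop}[\cite{Flo1991}]\label{PB}
Let $1<p\le q+1$ and $u_0(x)=\lambda x(1-x)$. If $\lambda>0$ is large, then the solution to~\eqref{F} blows up in finite time and $x=0$ is a blow-up point.
\end{prop}

\begin{proof}
Following \cite{Kap1963}, let $\psi$ be the first Dirichlet eigenfunction on $(1/4,3/4)$ with integral one. Set $X:=\int u\psi\,\rd x$ and $Y:=\int x^qu\psi\,\rd x\le X$. Then $Y'\ge X^p-4\pi^2X$, and hence $Y'\ge Y^p/2$ as soon as $Y$ is large. Thus $T<\infty$ for large $\lambda$.

The function $w:=u-x\,\partial_xu$ satisfies
\begin{equation}\label{w}
x^q\partial_tw-\partial_x^2w+\frac{q+2}{x}\,\partial_xw-pu^{p-1}w=(q+1-p)u^p\ge0.
\end{equation}
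It is continuous on $[0,T)\times(0,1]$, with $w(0,x)=\lambda x^2$ and $w(t,1)\ge0$. Fix $t_2<T$. Since $u\le Cx$ for $t\le t_2$, the functions $u_\theta(t,x):=\theta^{-1}u(\theta^{q+2}t,\theta x)$ and $x^q\partial_tu_\theta-\partial_x^2u_\theta$ are bounded for $1/2<x<2$ and $\theta^{q+2}t\le t_2$, uniformly in $\theta\in(0,1/2)$. Their initial values are bounded in $C^2$. Local gradient estimates then show that $\partial_xu$ is bounded on $[0,t_2]\times(0,1/2)$, so that $w$ extends continuously by zero to $x=0$.

The proof of Lemma~\ref{L3} applies to~\eqref{w} if $h(x)$ is replaced by $x$ in the definition of $\beta_K$, with larger constants $k$ and $\mu$. Indeed, this barrier increases in $x$, so that the first order term has the favorable sign. We conclude that $w\ge0$, which means that $u(t,x)/x$ is non-increasing in $x$.

If $x=0$ were not a blow-up point, comparison with a multiple of $h$ would give $u\le Cx$ for small $x$, uniformly in $t<T$. By monotonicity, this bound would hold for all $x\in(0,1)$, contradicting $T<\infty$.
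\end{proof}

\end{document}
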